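\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand\pmod[1]{\;(\operatorname{mod}#1)}
\newcommand\ord{\operatorname{ord}}
\newcommand\Res{\operatorname{Res}}
\newcommand\res{\operatorname{res}}
\newcommand\Fil{\operatorname{Fil}}
\newcommand\Fr{\operatorname{Fr}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\WW{\mathbb W}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\allowdisplaybreaks

\begin{document}

\title[Supercongruences and $p$-adic $L$-values]{Ramanujan-type supercongruences for $1/\pi^2$\\ and $p$-adic $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For five Ramanujan-type series for $1/\pi^2$ we prove an exact $p$-adic identity between
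the sums of the first $pN$ and the first $N$ terms. In four cases we show that its leading
coefficient is an explicit multiple of a $p$-adic $L$-value at~$3$, as predicted by Zhao
and Guillera. This determines the truncated sums modulo~$p^6$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

In what follows $p$ is a prime and $(a)_n=a(a+1)\dotsb(a+n-1)$.
Extending conjectures of L.~Van Hamme~\cite{VH}, W.~Zudilin~\cite{Z1} attached supercongruences
to J.~Guillera's series for $1/\pi^2$ and proved one of them by the WZ-method:
\begin{equation*}
\sum_{n=0}^{p-1}\frac{(\frac12)_n^3(\frac14)_n(\frac34)_n}{n!^5}\,\frac{120n^2+34n+3}{2^{4n}}
\equiv3p^2\pmod{p^5}\quad\text{for $p>2$}.
\end{equation*}
His list contains four series, found numerically in~\cite{G1}, for which he had no WZ-pair.
We study these four and one more, due to G.~Almkvist and Guillera~\cite{AG} (case~III below). Put
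$$
T(n)=\frac{(\frac12)_n(\alpha_1)_n(1-\alpha_1)_n(\alpha_2)_n(1-\alpha_2)_n}{n!^5}\,z^n,
\qquad
S(N)=\sum_{n=0}^{N-1}A(n)T(n),
$$
and let $\chi=\bigl(\frac D{\cdot}\bigr)$ be the Kronecker symbol, with the following data:
$$
\renewcommand\arraystretch{1.25}
\begin{array}{c|c|c|c|c|c|c}
&\alpha_1,\alpha_2&z&A(n)&D&p_0&\lambda\\ \hline
\text{I}&\frac14,\frac13&-1/48&252n^2+63n+5&1&5&23296\\
\text{II}&\frac16,\frac13&-1/80^3&5418n^2+693n+29&5&5&5376000\\
\text{III}&\frac16,\frac13&(3/5)^6&532n^2+126n+9&1&5&54250\\
\text{IV}&\frac18,\frac38&1/7^4&1920n^2+304n+15&28&7&2458624/3\\
\text{V}&\frac16,\frac14&-1/2^{10}&1640n^2+278n+15&12&3&
\end{array}
$$
The conjectures in \cite{Z1} and~\cite{AG} read
\begin{equation}
S(p)\overset?\equiv A(0)\chi(p)p^2\pmod{p^5}.
\label{Z}
\end{equation}

Much more is expected. Y.~Zhao noticed that the next term in such congruences is an $L$-value,
and Guillera \cite{G2},~\cite{G3} was led by a heuristic argument to the $p$-adic identity
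\begin{equation}
S(pN)\overset?=\chi(p)p^2S(N)+(pN)^5T(N)\bigl(A_p+B_p\,pN+C_p\,(pN)^2+\dotsb\bigr).
\label{G}
\end{equation}
Here the coefficients do not depend on~$N$, and $A_p$ should be a rational multiple,
independent of~$p$, of the Kubota--Leopoldt value
$$
\cL_p(D)=\lim_{n\to\infty}L\bigl(3-(p-1)p^n,\chi\bigr)\equiv L(4-p,\chi)\pmod p.
$$

The WZ-method has settled or refined several congruences of~\cite{Z1}; see, for example,
\cite{Ma}, \cite{MS} and~\cite{OZ}. Even its systematic version by K.\,C.~Au does not reach
case~IV, as pointed out in~\cite{Au}. The approaches through elliptic curves and modular forms in
\cite{Be} and~\cite{CD} concern series for~$1/\pi$. We know of no published proof
of~\eqref{Z}, or of~\eqref{G}, in any of the five cases.

\begin{theorem}
\label{t1}
In cases {\rm I--V}, for all $p>p_0$ and $N\ge1$,
$$
S(pN)\equiv\chi(p)p^2S(N)\pmod{(pN)^5\mathbb Z_p}.
$$
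The congruence \eqref{Z} also holds for $p=5$ in case~{\rm I}.
\end{theorem}

This covers all the primes for which \eqref{Z} is stated in~\cite{Z1}.
The choice $N=p^{s-1}$ gives congruences modulo $p^{5s}$ of the kind discussed in~\cite{Z2}.
Our main result is~\eqref{G} itself, with the value of~$A_p$.
We write $\mathbb Z_p\langle N\rangle$ for the power series over $\mathbb Z_p$ whose coefficients tend to zero.

\begin{theorem}
\label{t2}
In cases {\rm I--IV} let $p>p_0$, and let $p\ne11$ in case~{\rm II}.
There is a series $\Phi\in\mathbb Z_p\langle N\rangle$ such that, for all $N\ge1$,
\begin{equation}
S(pN)=\chi(p)p^2S(N)+(pN)^5T(N)\bigl(\lambda\cL_p(D)+pN\Phi(N)\bigr).
\label{main}
\end{equation}
In particular,
$$
S(p)\equiv A(0)\chi(p)p^2+\lambda T(1)L(4-p,\chi)\,p^5\pmod{p^6}.
$$
\end{theorem}

For instance, in terms of Bernoulli numbers, case~I gives
\begin{equation*}
\sum_{n=0}^{p-1}\frac{(\frac12)_n(\frac14)_n(\frac34)_n(\frac13)_n(\frac23)_n}{n!^5}\,
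\frac{252n^2+63n+5}{(-48)^n}
\equiv5p^2-\frac{91}{27}B_{p-3}\,p^5\pmod{p^6}\quad\text{for $p>5$}.
\end{equation*}

\begin{theorem}
\label{t3}
In case~{\rm V} the identity \eqref{main} holds for all $p>3$, with $\lambda\cL_p(D)$
replaced by a $p$-adic integer independent of~$N$.
\end{theorem}

\begin{remark}
The experimental constant recorded for case~II in~\cite{G3} is $42000=\lambda/128$.
It is the right one for $S/128$, the normalisation with conjectural sum $\sqrt5/\pi^2$.
\end{remark}

In Section~\ref{s2} we write $S(N)$ as the residue of a product of two meromorphic modular forms.
In Section~\ref{s3} we let Frobenius act on the two factors. This action underlies the
Atkin--Swinnerton-Dyer congruences in \cite{ALS}, \cite{Bd} and~\cite{KS}; we need it integrally
and for poles of growing order. The error term has the shape of a syntomic cup product~\cite{Bs}.
Its value at $N=0$ is found in Section~\ref{s4} by applying Serre's method of constant
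terms~\cite{Se} to the Shimura--Borcherds lift, which was used for `magnetic' modular forms in~\cite{PZ}.
The theorems are proved in Section~\ref{s5}.

\section{Truncated sums as residues}
\label{s2}

Let $q=e^{2\pi i\tau}$, $\theta=q\,d/dq$ and $\eta_m=\eta(m\tau)$.
For $\ell=1,2,3$ put $e=3,4,6$ and $c=1728,256,108$, respectively, and
$$
Z=\sqrt{E_4}\ \ (\ell=1),\qquad Z=\frac{\ell E_2(\ell\tau)-E_2(\tau)}{\ell-1}\ \ (\ell=2,3),
\qquad x=c\Bigl(\frac{\eta_1^2\eta_\ell^2}Z\Bigr)^{12/(\ell+1)}.
$$
It is classical (see~\cite{Cp}) that $x$ is a Hauptmodul for $\Gamma_0(\ell)^+$ and
\begin{equation}
Z=\sum_{n=0}^\infty Z_nx^n,\quad Z_n=\frac{(\frac12-\frac1e)_n(\frac12)_n(\frac12+\frac1e)_n}{n!^3},
\qquad \Bigl(\frac{\theta x}x\Bigr)^2=(1-x)Z^2.
\label{xZ}
\end{equation}
The poles of $x$ in the upper half-plane have order~$e$. They are CM points for
$\mathbb Q(\sqrt{-1})$ if $\ell=2$, and for $\mathbb Q(\sqrt{-3})$ otherwise.
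The form $Z^2$ vanishes to order $e-2$ there and has no other zeros; the zeros of $1-x$ are double.

Take $k=4$ if $\ell\le2$ and $k=2$ if $\ell=3$, and put $W=Z^{k/2}\theta x/x$.
By Bol's identity, $\theta^{k+1}$ maps weight $-k$ to weight $k+2$. Explicitly,
\begin{align}
\theta^5(x^n/Z^2)&=Wx^n(n^5-a_nx+\gamma_{n+1}x^2)&&(k=4),
\label{L4}\\
\theta^3(x^n/Z)&=Wx^n\bigl(n^3-(n+\tfrac13)(n+\tfrac12)(n+\tfrac23)x\bigr)&&(k=2),
\label{L2}
\end{align}
where $a_n\in\mathbb Q$ and $\gamma_n=n(n^2-e^{-2})(n^2-4e^{-2})$.
Indeed, the left-hand side divided by $Wx^n$ is a polynomial in~$x$; its degree and extreme
coefficients are read off from \eqref{xZ} at $x=0$ and $x=\infty$.

In each case we use a prime $M\ne\ell$ and the Atkin--Lehner involution $w=w_M$ of $X_0(\ell M)$.
Thus $f|w=M^{a/2}f(M\tau)$ for $f$ of level $\ell$ and weight~$a$. We put $y=x|w$.

For cases I--IV the choices are as follows, where $e'=M+1-e$:
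$$
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c|c|c|c|c|c}
&\ell&M&e'&h&t&\Delta&C\\ \hline
\text{I}&1&3&1&(\eta_1/\eta_3)^{12}&h+729/h+246&192&1/32\\
\text{II}&1&5&3&(\eta_1/\eta_5)^6&h+125/h+130+48\sqrt5&96\sqrt5&27/(6400\sqrt5)\\
\text{III}&2&5&2&(\eta_1\eta_2/\eta_5\eta_{10})^2&h+25/h+26&20&128/3125\\
\text{IV}&2&7&4&(\eta_1\eta_7/\eta_2\eta_{14})^3&h+8/h+16+4\sqrt7&8\sqrt7&12/(343\sqrt7)
\end{array}
$$
The function $t$ is a Hauptmodul for $\Gamma_0(\ell M)$ extended by all Atkin--Lehner involutions.
With $u=xy$, the function $1/u$ is a polynomial in~$t$, and the $q$-expansions give the modular equation
\begin{equation}
c^2/u=t^e(t-\Delta)^{e'}.
\label{me}
\end{equation}
We have $t(\tau_0)=0$, where $\tau_0=(1+\sqrt{-3})/2$ for $\ell=1$ and $\tau_0=(1+\sqrt{-1})/2$ for $\ell=2$.
Note that $T(n)=H_nR_n$, where
$$
H_n=\frac{(\frac1e)_n(1-\frac1e)_n(\frac2e)_n(1-\frac2e)_n}{n!^4},\qquad
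R_n=\binom{(M+1)n}{en}\Bigl(\frac{(-1)^{e'}c^2}{\Delta^{M+1}}\Bigr)^n.
$$

For forms $g$ and $\Omega$ on $\Gamma_0(\ell)^+$ of weights $-4$ and~$6$, set
$$
\langle g,\Omega\rangle=\Res_{t=0}\bigl(g\cdot(\Omega|w)+(g|w)\cdot\Omega\bigr)\frac{dq}q,
$$
the residue being taken on the $t$-line. Integration by parts gives
\begin{equation}
\langle g,\theta^5g'\rangle=-\langle g',\theta^5g\rangle.
\label{skew}
\end{equation}
Let $U_n$ and $U_n^*$ solve $(n+1)^5U_{n+1}=a_nU_n-\gamma_nU_{n-1}$ for $n\ge1$, with
$U_0=1$, $U_1=a_0$ and $U_0^*=0$, $U_1^*=-1$. Define
$$
g_N=\sum_{n<N}U_n\frac{x^n}{Z^2},\qquad \Omega_N=\theta^5g_N,\qquad
\Omega_N^*=Wx+\theta^5\sum_{n<N}U_n^*\frac{x^n}{Z^2}.
$$
By \eqref{L4} these sums telescope: for $N\ge1$,
\begin{equation}
\Omega_N=Wx^N(-N^5U_N+\gamma_NU_{N-1}x),\qquad
\Omega_N^*=Wx^N(-N^5U_N^*+\gamma_NU_{N-1}^*x).
\label{Om}
\end{equation}
The recursion also gives
\begin{equation}
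\gamma_N(U_NU_{N-1}^*-U_N^*U_{N-1})=\prod_{n=1}^N\frac{\gamma_n}{n^5}=\binom{eN+2}2H_N.
\label{cas}
\end{equation}

\begin{lemma}
\label{l1}
In cases {\rm I--IV} we have $\langle g_N,\Omega_N^*\rangle=C\,S(N)$.
\end{lemma}

\begin{proof}
Both sides vanish at $N=0$. By \eqref{skew}--\eqref{cas}, the increment of the left-hand side
from $n$ to $n+1$ is
\begin{equation}
\langle x^n/Z^2,\ U_n\Omega_n^*-U_n^*\Omega_n\rangle=\binom{en+2}2H_n\Res_{t=0}u^n\Xi,
\label{inc}
\end{equation}
where
$$
\Xi=\Bigl(\frac{(Wx)(\tau)}{M^2Z(M\tau)^2}+\frac{M^3(Wx)(M\tau)}{Z(\tau)^2}\Bigr)\frac{dq}q
=\frac c{M^2}\Bigl(\frac{Wx}c+M^5q^M+O(q^{M+1})\Bigr)\frac{dq}q.
$$
In the upper half-plane, $\Xi$ has a pole of order at most $3$ where just one of $x,y$ is infinite,
and of order at most $e+1\le5$ where both are. In either case $\Xi=O(|u|^{2/e})\,ds/s$ in a local parameter~$s$.
On the $t$-line, therefore, its only poles are $t=0$ and $t=\Delta$, of orders at most $3$ and $1+2e'/e$.
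So $\Xi$ is determined by the terms
$$
\frac{Wx}c=\begin{cases}
q-1248q^2+714996q^3-307862528q^4+114237828150q^5+\dotsb&(\ell=1),\\
q-160q^2+9972q^3-447488q^4+17028150q^5+\dotsb&(\ell=2).
\end{cases}
$$
With $Q=t(t-\Delta)$ we find that $-M^2\Xi/(c\,dt)$ equals
\begin{align*}
&\text{I:}&&(t^2-972t+155520)/\bigl(t^3(t-192)\bigr),\\
&\text{II:}&&\bigl(Q^2+285750Q+4095360000-(1000Q+38160000)(t-\tfrac\Delta2)\bigr)/Q^3,\\
&\text{III:}&&(t^3-152t^2+5126t-50000)/\bigl(t^3(t-20)^2\bigr),\\
&\text{IV:}&&\bigl(Q^2+4160Q+614656-(134Q+57624)(t-\tfrac\Delta2)\bigr)/Q^3.
\end{align*}
The terms containing $t-\frac\Delta2$ contribute exact differentials to $u^n\Xi$. To the others we apply
\eqref{me} and
$$
\Res_{t=0}\frac{dt}{t^{a+1}(t-\Delta)^{b+1}}=\binom{a+b}a\frac{(-1)^{b+1}}{\Delta^{a+b+1}}.
$$
The claim that \eqref{inc} equals $CA(n)H_nR_n$ then reduces, respectively, to the identities
\begin{align*}
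32(3n+1)(3n+2)-162(4n+1)(3n+2)+135(4n+1)(4n+2)&=2A(n),\\
128(3n+1)(3n+2)-3175(3n+\tfrac12)(3n+2)+3950(3n+\tfrac12)(3n+\tfrac32)&=\tfrac32A(n),\\
-400n(4n+1)+760(6n+1)(4n+1)-344(6n+1)(6n+2)&=8A(n),\\
7(4n+1)(4n+2)-260(4n+\tfrac12)(4n+2)+343(4n+\tfrac12)(4n+\tfrac32)&=\tfrac34A(n),
\end{align*}
which are checked by expanding.
\end{proof}

In case V take $\ell=3$, $M=2$ and the Hauptmodul
$t=\frac13+\frac{16}3(\eta_2\eta_6/\eta_1\eta_3)^6$ of $X_0(6)/w_3$. The modular equation of degree~$2$ reads
$$
x=\frac{3t-1}{4t^3},\qquad y=\frac{(3t-1)^2}{(1+t)^3},\qquad \frac{Z(\tau)}{Z(2\tau)}=\frac{4t}{1+t}.
$$
This time we put $u=x^2/y=(1+t)^3/(16t^6)$. Let $Z_n^*=(\frac12)_n^3/\bigl(n!\,(\frac56)_n(\frac76)_n\bigr)$ and
$$
g_N=\frac1Z\sum_{n<2N}Z_nx^n,\qquad g_N^*=\frac1Z\sum_{n<N}Z_n^*x^{-n-1/2}.
$$
By \eqref{L2},
\begin{equation}
\Omega_N:=\theta^3g_N=-8N^3Z_{2N}Wx^{2N},\qquad
\Omega_N^*:=\theta^3g_N^*=\frac{N(1-36N^2)}{36}Z_N^*Wx^{1/2-N}.
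\label{OmV}
\end{equation}
Again $T(n)=H_nR_n$, now with $H_n=(6n+1)Z_n^*Z_{2n}$ and $R_n=\binom{6n}{3n}(-2^{-16})^n$.
In this case we define $\langle g,\Omega\rangle=\Res_{t=0}g\cdot(\Omega|w)\,dq/q$,
on the branch where $\sqrt y=1$ at $t=0$.

\begin{lemma}
\label{l2}
In case {\rm V} we have $\langle g_N,\Omega_N^*\rangle=-2^{-10}S(N)$.
\end{lemma}

\begin{proof}
After integration by parts, the increment of the left-hand side is
\begin{align*}
&\Res_{t=0}\Bigl((g_{n+1}-g_n)(\Omega_n^*|w)-\Omega_{n+1}\bigl((g_{n+1}^*-g_n^*)|w\bigr)\Bigr)\frac{dq}q\\
&\quad=-\frac{n(1-36n^2)Z_n^*}{24}\Res_{t=0}u^n(Z_{2n}+Z_{2n+1}x)\frac{(3-t)\,dt}{t(1+t)^{3/2}}\\
&\qquad-3(n+1)^3Z_{2n+2}Z_n^*\Res_{t=0}u^n\frac{(1-2t)(1+t)^{1/2}\,dt}{t^6}.
\end{align*}
Since $\Res_{t=0}u^n(1+t)^at^{-b-1}dt=16^{-n}\binom{3n+a}{6n+b}$, the terms with $Z_{2n}$, $Z_{2n+1}$
and $Z_{2n+2}$ are $-T(n)$ times
$$
\frac{n(10n+1)}8,\qquad 2n(420n^2+512n+159)Y,\qquad (4n+3)(6n+5)(10n+9)Y,
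$$
where $Y=(4n+1)(6n+1)/\bigl(9216(2n+1)^3\bigr)$. The last two add up to $135(2n+1)^3Y$,
and the total is $A(n)/1024$.
\end{proof}

\section{The Frobenius machinery}
\label{s3}

From now on $p>p_0$, so that $p>k+2$ and $p\nmid\ell M$. Let $\WW$ be the Witt ring of
$\overline{\mathbb F}_p$, with Frobenius~$\Fr$, and fix complex and $p$-adic embeddings of $\overline{\mathbb Q}$.
Choose a prime $n_0\nmid6Mp$ with $n_0\not\equiv\pm1\pmod p$.
Let $X$ be the smooth compact modular curve over $\WW$ of level $\Gamma_0(\ell)\cap\Gamma(n_0)$ or,
when $w$ is involved, $\Gamma_0(\ell M)\cap\Gamma(n_0)$. In case~V we also adjoin $\sqrt x$ and,
on the second curve, $\sqrt y$. All maps between these curves are \'etale away from the cusps.

The first curve is a Galois cover of the $x$-line over~$\WW$, and the second of the $t$-line.
The Galois group $G$ is built from $GL_2(\mathbb F_{n_0})$, Atkin--Lehner maps and sign changes,
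so its order is prime to~$p$. The poles of $x$ are $\WW$-points with distinct reductions,
and at each of them $x=s^{-e}$ for some local parameter~$s$.

Let $\Sigma$ be a sufficiently large finite $G$-stable set of non-cuspidal points of the special fibre,
containing the supersingular points and the reductions of all poles that occur.
A \emph{$p$-adic form} is a modular form on the formal completion of $X\setminus\Sigma$.
We use the following standard facts \cite{K1},~\cite{K2},~\cite{K3}.

\smallskip
(a) The canonical subgroup defines a lift $V$ of absolute Frobenius. It acts on $p$-adic forms by
$\sum a(n)q^n\mapsto\sum\Fr(a(n))q^{pn}$ and commutes with $G$ and~$w$.
By Igusa's irreducibility theorem, a non-zero constant is not the $q$-expansion of a $p$-adic form
of weight~$-k$. Hence $\theta^{k+1}$ is injective in that weight.

\smallskip
(b) At a non-cuspidal point of the special fibre let $\cO=\WW[[s]]$ be the completed local ring and
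$\cE$ the $p$-adic completion of $\cO[1/s]$. The residue $\Res\colon\cE\,ds\to\WW$ kills $d\cE$, obeys
the residue theorem, and satisfies $\Res V^*\omega=p\Fr(\Res\omega)$.
So the pairings of Section~\ref{s2} extend to $p$-adic forms, and
\begin{equation}
\langle Vg,V\Omega\rangle=\Fr\langle g,\Omega\rangle.
\label{VV}
\end{equation}
Lemmas \ref{l1} and~\ref{l2} remain true for the extended pairings, because no other pole on the
$t$-line is congruent to~$0$.

\smallskip
(c) Let $\cH=\operatorname{Sym}^kH^1_{\rm dR}$ of the universal elliptic curve, with its connection $\nabla$,
its Hodge filtration, and its horizontal symmetric pairing, for which $(\Fil^a,\Fil^b)=0$ if $a+b>k$.
Forms of weight $k+2$ are differentials with values in $\Fil^k$, and forms of weight $-k$ are sections of
$\cH/\Fil^1$. By the Kodaira--Spencer isomorphism, a form $g$ of weight $-k$ has a unique lift $\vec g$
with $\nabla\vec g$ in $\Fil^k$. Similarly, for an $\cH$-valued differential $\omega$ there is a unique
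$\zeta(\omega)\in\Fil^1$ with $\omega-\nabla\zeta(\omega)$ in $\Fil^k$. These maps are differential operators
over~$\cO$, of orders $k$ and $k-1$. We normalise so that
$\nabla\vec g=\theta^{k+1}g$ and $(\vec g,\Omega)=g\Omega\,dq/q$.

\smallskip
(d) Every Frobenius lift $\sigma$ gives a horizontal $\sigma$-linear map $\varphi_\sigma$ on~$\cH$, with
$$
\varphi_\sigma\Fil^a\subset p^a\cH,\qquad(\varphi_\sigma f,\varphi_\sigma f')=p^k\sigma(f,f'),\qquad
\varphi_{\sigma'}f=\sum_{n\ge0}\frac{(\sigma's-\sigma s)^n}{n!}\varphi_\sigma(\nabla_s^nf).
$$
The map $\varphi_V$ preserves the filtration, $\varphi_V\vec g=\overrightarrow{Vg}$, and
$\varphi_V\Omega=p^{k+1}V\Omega$.

\smallskip
Below, $\sigma$ is the lift $s\mapsto s^p$ and $\delta=Vs-s^p\in p\cE$.
On the fibre of $\cH$ at the point $P$ where $s=0$, the map $\varphi_\sigma$ induces the crystalline
Frobenius~$\varphi$. A meromorphic $\cH$-valued differential has a residue $\res\omega$ in this fibre
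(with $p$ inverted), computed in a formal horizontal basis. It vanishes for exact $\omega$, and
$\res\varphi_\sigma\omega=p\varphi(\res\omega)$. A form of weight $k+2$ with a pole of order
at most $k+1$ and zero residue is regular.

\smallskip
(e) Let $P$ have complex multiplication by $\mathbb Q(\sqrt d)$, $p\nmid d$. Define $\kappa$ in its fibre by
$(\vec g(P),\kappa)=(\partial^{k/2}g)(P)$, where $\partial=\theta-a/(4\pi\operatorname{Im}\tau)$ in weight~$a$.
The Hodge decomposition is the decomposition under complex multiplication, so $\kappa$ is a rational multiple
of $(\iota/\sqrt d)^{k/2}$, where $\iota\in\operatorname{Sym}^2H^1_{\rm dR}$ is the class of the
endomorphism~$\sqrt d$. Since $\varphi\iota=p\iota$, we have
$\varphi\kappa=\bigl((\frac dp)p\bigr)^{k/2}\kappa$.

\smallskip
At a pole $\tau_1$ of~$x$, use the complex coordinate $s=(\tau-\tau_1)/(\tau-\bar\tau_1)$, in which
$\partial^{k/2}$ becomes $(d/ds)^{k/2}$ at $s=0$. By \eqref{xZ}, for $k=4$ the cubic differential
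$Wx\,(dq/q)^3$ is $e^3(1+O(s^e))(ds/s)^3$. For $k=2$ and $N\ge1$, the vector field $g_N^*\theta$ is
$\pm\frac{\sqrt{-1}}6(1+O(s^6))s\,d/ds$. Therefore, at a pole $P$ of~$x$,
\begin{equation}
\res(Wx)=\frac{e^3}2\kappa\quad(k=4),\qquad
\vec g_N^{\,*}(P)=\vec g_1^{\,*}(P)=\pm\frac{\sqrt{-1}}6\kappa\quad(k=2).
\label{cm}
\end{equation}

For a differential $\psi=f\,ds$ put
\begin{equation}
I(Y)=\sum_{n\ge1}\frac{Y^n}{n!}\varphi_\sigma(\nabla_s^{n-1}f),\qquad I=I(\delta).
\label{I}
\end{equation}
By (d), $I'(0)=\varphi_\sigma f$, $I'(\delta)=\varphi_Vf$, and $\nabla I(Y)=(I'(Y)-I'(0))\,d(s^p)$
coefficientwise. Hence
\begin{equation}
\nabla I=\varphi_V\psi-\varphi_\sigma\psi.
\label{hom}
\end{equation}

To follow the dependence on~$N$, write $\mathcal M\{N\}=\mathcal M+pN\mathcal M\langle N\rangle$ for a
$p$-adically complete module~$\mathcal M$. A family indexed by $N\ge0$ lies in $x^{pN}\mathcal M\{N\}$ if it is
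$x^{pN}$ times the values of a single such series. If $\mathcal M$ is a ring, then so is $\mathcal M\{N\}$;
its elements with unit constant term are invertible, and it contains $a^N$ for $a\in1+p\mathcal M$.

Let $m$ be a fixed integer multiple of~$N$, let $j\in\{0,k/2\}$, and put
$$
b=\binom{em+j}jWx^{m+j/2},\qquad i=k+1-j,\qquad \beta=p^{-i}\varphi_Vb=p^jVb.
$$
Locally we write $b=\psi+\nabla\xi$ as follows. Away from the poles of~$x$, or if $j=0$, take $\psi=b$ and $\xi=0$.
Otherwise $Wx^{j/2}$ has a pole of order $j+1$; we take $x=s^{-e}$ and integrate by parts $j$ times, using
$$
\binom{em+j}js^{-em-j-1}=\frac{(-1)^j}{j!}\frac{d^j}{ds^j}s^{-em-1}.
$$
In all cases $x^{-m}\psi$ has at most a simple pole. Both $x^{-m}\psi$ and $x^{-m}\xi$ are
polynomials in~$N$, and the coefficient of $N^a$ lies in $\Fil^{i-1+a}$ and $\Fil^{i+a}$, respectively.
In a residue disc containing a pole we only use parameters $s$ that vanish at the pole.

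\begin{lemma}
\label{l3}
Let $\nu$ be the fractional part of $j/2$. Then
$$
\beta=\hat b+\theta^{k+1}r,\qquad r=x^{pm+\nu}Z^{-k/2}f_1,\qquad \hat b=x^{pm+\nu}Wf_2,
$$
where $f_1\in\mathcal A\{N\}$ for the ring $\mathcal A$ of $G$-invariant $p$-adic forms of weight~$0$,
and $f_2\in\WW\{N\}[x]$ has degree less than $k/2$. At each non-cuspidal point and for each choice of~$s$,
\begin{equation}
\vec r=p^{-i}(\varphi_V\xi+I)+\rho,\qquad \hat b=p^{-i}\varphi_\sigma\psi-\nabla\rho,
\label{loc}
\end{equation}
where $\rho\in x^{pm}\cH\{N\}$ away from the poles and $\rho\in x^{pm}(\cH+s^{-k}\Fil^1)\{N\}$ at a pole.
In particular, $\res\hat b=p^{1-i}\varphi(\res b)$.
\end{lemma}

\begin{proof}
Write $\psi=f\,ds$. The coefficient of $N^a$ in $x^{-m}\nabla_s^{n-1}f$ lies in $\Fil^{i-n+a}$, and
\begin{equation}
\ord_p(p^n/n!)\ge\min(n,p-1).
\label{ord}
\end{equation}
So its contribution to \eqref{I} is divisible by $p^{\min(i+a,\,p-1)}$. As $i+1\le p-1$, the section
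$p^{-i}I$ lies in $x^{pm}(\cH\otimes\cE)\{N\}$. The same holds for $p^{-i}\varphi_V\xi$.
Also $p^{-i}\varphi_\sigma\psi$ lies in $x^{pm}\cH\{N\}\,ds/s$, and has no pole unless $x$ has one.

If $\sigma$ is replaced by another admissible lift $\sigma_1$, then by (d) the section $I$ changes by a
series~\eqref{I} in which $Y=\sigma_1s-\sigma s$. This $Y$ lies in $p\cO$, and in $ps^p\cO$ at a pole.
Hence $p^{-i}I$ changes by an element of $x^{pm}\cH\{N\}$.

For $P\in\Sigma$ let $r_P$ be the image of $p^{-i}I$ modulo $\Fil^1$. We have just seen that its class modulo
$x^{pm}\cO\{N\}$ is canonical. After averaging over $G$ within these classes, the quotients
$r_P/(x^{pm+\nu}Z^{-k/2})$ are Laurent series on the $x$-line. Let $f_1$ be the sum of their principal parts,
the constant term being included at $x=\infty$. Since $x^{\nu-1}Z^{-k/2}$ is regular at the poles of~$x$,
we get $r-r_P\in x^{pm}\cO\{N\}$ for all $P\in\Sigma$. At points outside $\Sigma$ this is automatic,
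because $\delta\in p\cO$ there.

Define $\hat b=\beta-\theta^{k+1}r$, and define $\rho$ by the first formula in~\eqref{loc}. The second one follows
from~\eqref{hom}. By the uniqueness in~(c),
$$
\rho=\overrightarrow{r-r_P}+\zeta(p^{-i}\varphi_\sigma\psi),
$$
which gives the bounds on~$\rho$. Thus $x^{-pm}\hat b$ extends across~$\Sigma$, with poles only
at $x=\infty$, of order at most $k+1$. The function $f_2=\hat b/(x^{pm+\nu}W)$ is $G$-invariant and regular at the
cusps. At $x=1$ it has at most a simple pole on~$X$, hence none. So it is a polynomial in~$x$.
Its degree is less than $k/2$, because $Wx^{\nu+k/2}$ has a pole of order greater than $k+1$.
\end{proof}

From now on, unstarred letters $b,\beta,r,\dots$ refer to $j=0$, and starred ones to $j=k/2$, with
$$
(m,m^*)=(N,N)\ \text{ in cases I--IV},\qquad (m,m^*)=(2N,-N)\ \text{ in case V}.
$$
Thus $x^my^{m^*}=u^N$. Our error terms will be residues of the differential
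$$
\Theta=(\vec r,\beta^*|w)-(\hat b,\vec r^{\,*}|w).
$$
In the next lemma we omit $|w$ from starred objects.

\begin{lemma}
\label{l4}
In a non-cuspidal residue disc that contains at most one pole of $xy$ we have
\begin{equation}
\Theta=dJ+(\rho,p^{-i^*}\varphi_\sigma\psi^*)-(\hat b,\rho^*),\qquad J\in u^{pN}\cE\{N\}.
\label{Th}
\end{equation}
Consequently, modulo $d(u^{pN}\cE\{N\})$ the differential $\Theta$ lies in $u^{pN}\cO\{N\}\,ds$
if there is no pole, and in $u^{pN}\cO\{N\}\,ds/s$ if there is one.
\end{lemma}

\begin{proof}
By hypothesis we can use the same $s$ for both factors. Put
$$
J_0=\int_0^\delta\bigl(I(Y),{I^*}'(Y)\bigr)dY
=p^k\sum_{n,n'\ge1}\binom{n+n'-1}n\frac{\delta^{n+n'}}{(n+n')!}\,
\sigma\bigl(\nabla_s^{n-1}f,\nabla_s^{n'-1}f^*\bigr).
$$
By orthogonality of the filtration, the coefficient of $N^a$ in $u^{-N}(\nabla_s^{n-1}f,\nabla_s^{n'-1}f^*)$
vanishes unless $n+n'\ge i+i^*-k+a$. Since $i+i^*-k+1\le p-1$, it follows from \eqref{ord} that
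$J_0\in p^{i+i^*}u^{pN}\cE\{N\}$. The formulas after \eqref{I} give
\begin{align*}
dJ_0&=(I,{I^*}'(\delta))\,d\delta
+d(s^p)\int_0^\delta\Bigl(\bigl(I'(Y)-I'(0),{I^*}'(Y)\bigr)+\bigl(I(Y),{I^*}''(Y)\bigr)\Bigr)dY\\
&=(I,\varphi_V\psi^*)-(\varphi_\sigma\psi,I^*).
\end{align*}
Now substitute \eqref{loc} and \eqref{hom} into~$\Theta$. Here $\xi=0$, and $\varphi_V\xi^*\in\Fil^1$ is
orthogonal to $\hat b$ and $\nabla\vec r$. We obtain \eqref{Th} with
$$
J=p^{-i-i^*}J_0+p^{-i^*}(\rho,I^*)+p^{-i^*}(\vec r,\varphi_V\xi^*).
$$
The last two terms of \eqref{Th} lie in $u^{pN}\cO\{N\}\,ds$ if there is no pole, and in
$u^{pN}s^{-k}\cO\{N\}\,ds/s$ otherwise. Poles of higher order are removed one at a time by means of
$d(u^{pN}s^{-a})=u^{pN}s^{-a}(pN\,du/u-a\,ds/s)$, where $1\le a\le k<p$.
\end{proof}

The hypothesis of Lemma~\ref{l4} holds in every disc for the primes of Theorems \ref{t2} and~\ref{t3}.
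In case~V the poles of $x$ and $y$ lie over $t=0$ and $t=-1$. In cases I--IV it suffices that the non-zero
values of $c/y$ at the poles of $x$ be $p$-adic units. Up to conjugation they are the singular moduli $c/x(M\tau_0)$,
namely
$$
-2^{15}\cdot3\cdot5^3,\qquad-\frac{480^3(4+\sqrt5)^3}{(5-2\sqrt5)^5},\qquad-20\cdot24^4,\qquad
-64a^2(a^2-1)^2(a^2-3)^2(a^2-4),
$$
where $a=2+\sqrt7$. The only prime $p>p_0$ that divides one of their norms is $11$, in case~II.

\section{Eisenstein series at CM points}
\label{s4}

Let $k=4$ and $N=0$. Then $b=W$ is an Eisenstein series: $W=E_6$ for $\ell=1$ and
$W=\frac19(E_6+E_6|w_2)$ for $\ell=2$. In Lemma~\ref{l3} the form $\hat b$ has constant term $1$ and zero residue, so
$\hat b=W$ by~\eqref{cm}. By~(a), $r$ is the unique $p$-adic form of weight $-4$ with $\theta^5r=VW-W$.

As $W$ is holomorphic, any parameter $s$ may now be used in~\eqref{loc}, and $\rho$ is regular because $\nabla\rho$ is.
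For a CM point $P\in X(\WW)$ take $s$ vanishing at $P$ and put
$$
\varepsilon_W(P)=(\rho(P),\kappa).
$$
This does not depend on~$s$, since two such lifts differ by a multiple of~$s$.
(It is a component of the syntomic Eisenstein class of~\cite{BK}; we do not use this.)
Write $\varepsilon=\varepsilon_{E_6}$. By the uniqueness of~$r$, for $\ell=2$ we have
\begin{equation}
\varepsilon_W(\tau)=\tfrac19\bigl(\varepsilon(\tau)+\varepsilon(2\tau)\bigr).
\label{e2}
\end{equation}
In \eqref{Th} with $N=0$, the term $(W,\rho^*)$ is regular, as $\rho^*$ is regular modulo $\Fil^1$. Hence
\begin{equation}
\Res\Theta=\bigl(\rho(P),\,p^{-2}\varphi(\res b^*)\bigr).
\label{R0}
\end{equation}

Let $D>0$ be a fundamental discriminant or~$1$, and let $d<0$ be a discriminant. Put
$$
\Tr_{d,D}(\phi)=\sum_Q\frac{\chi(Q)}{w_Q}\phi(\tau_Q).
$$
The sum is over classes of positive definite binary quadratic forms of discriminant $dD$, where $\tau_Q$ is the
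root of~$Q$, $\chi(Q)$ is the genus character attached to~$D$, and $w_Q$ is the order of the stabiliser in $PSL_2(\mathbb Z)$.
Let $M^!_a$ denote the weakly holomorphic forms of half-integral weight $a$ on $\Gamma_0(4)$ in Kohnen's plus space.
A product of two such forms of total weight $2$ has zero constant term. We quote two theorems.

The first is due to W.~Duke and P.~Jenkins \cite[Theorem~1]{DJ}. If $f=\sum a(n)q^n$ is weakly holomorphic of
weight $-4$ and level~$1$, then
\begin{equation}
\sum_{m>0}a(-m)m^5\sum_{n\mid m}\frac{\chi(n)}{n^3}q^{-Dm^2/n^2}
+D^{-3/2}\sum_{d<0}|d|\Tr_{d,D}(\partial^2f)\,q^{|d|}\in M^!_{7/2}.
\label{DJ}
\end{equation}
The second is R.~Borcherds' extension of the Shimura lift (\cite[Theorem~14.3]{Bo}; see \cite{LZ} for general~$D$).
If $K\ge2$ is even and $\sum v(n)q^n\in M^!_{K+1/2}$, then
\begin{equation}
\frac{v(0)}2L(1-K,\chi)+\sum_{m>0}q^m\sum_{n\mid m}\chi(n)n^{K-1}v(Dm^2/n^2)
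\label{Sh}
\end{equation}
is a meromorphic form of weight $2K$ and level~$1$. Its poles are among the roots of forms of discriminant $nD$
with $n<0$ and $v(n)\ne0$.

We also need H.~Cohen's Eisenstein series \cite{Co} of weight $7/2$,
\begin{equation}
\sum_{n\ge0}\mathsf H(n)q^n=1+56q^3+126q^4+576q^7+\dotsb,
\label{Coh}
\end{equation}
for which $\mathsf H(15)=4032$, $\mathsf H(27)=56\cdot244$ and $\mathsf H(100)=126\cdot3101$.

\begin{lemma}
\label{l5}
If $p\ge7$ and $p\nmid dD$, then
$$
\Tr_{d,D}(\varepsilon)=\frac{D^{3/2}\,\mathsf H(|d|)}{2|d|}\,\cL_p(D).
$$
\end{lemma}

\begin{proof}
There are no cusp forms in the plus space of weight $7/2$, so there is a form
$g=q^d+\sum_{n\ge0}v(n)q^n\in M^!_{-3/2}$; it has integer coefficients~\cite{DJ}.
Multiplying it by \eqref{Coh} gives $v(0)=-\mathsf H(|d|)$.

Let $F$ be the multiple of $\sum_Q\chi(Q)Q(\tau,1)^{-3}$, summed over all positive definite forms of
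discriminant $dD$, for which
$$
\res_{\tau_Q}F=|d|D^{-3/2}\chi(Q)\kappa.
$$
It has weight~$6$, vanishes at the cusp, and has triple poles. Take $f=q^{-m}+O(1)$ of weight~$-4$.
By the residue theorem for $fF\,dq/q$, the $m$th coefficient of $F$ is $-|d|D^{-3/2}\Tr_{d,D}(\partial^2f)$.
The product of $g$ and \eqref{DJ} has zero constant term, whence
$$
F=\sum_{m>0}m^5q^m\sum_{n\mid m}\frac{\chi(n)}{n^3}v(Dm^2/n^2).
$$
It follows that $F-\chi(p)p^2VF=\theta^5\Psi$, where
$$
\Psi=\frac{v(0)}2\cL_p(D)+\sum_{m>0}q^m\sum_{n\mid m,\ p\nmid n}\frac{\chi(n)}{n^3}v(Dm^2/n^2).
$$

With this constant term, $\Psi$ is a $p$-adic form of weight~$-4$. To see it, apply \eqref{Sh} to
$g(\tau)E_{p-1}(4\tau)^{p^a}$, with $K=(p-1)p^a-2$, and divide by $E_{p-1}^{2p^a}$.
The resulting forms have weight~$-4$, and their poles reduce into a fixed finite set, which we include in~$\Sigma$.
Their $q$-expansions converge uniformly to $\Psi$ as $a\to\infty$, and the $q$-expansion principle applies.

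Next we run the construction of Lemma~\ref{l3}, with $\ell=1$, $N=0$, $j=2$ and $p$ inverted,
on $F$ in place of~$Wx$. If a disc contains several poles, we split $F$ there into pieces with one pole each,
use for each piece a parameter vanishing at its pole, and add up the resulting~$r_P$.
After averaging over $G$ and summing principal parts as before, we get a $p$-adic form $r_F$ for which
$\hat F=p^2VF-\theta^5r_F$ is meromorphic. This form vanishes at the cusp, has poles of order at most $5$ at
the poles of $F$ and no others, and
$$
\res\hat F=p^{-2}\varphi(\res F)=\chi(p)\res F
$$
by~(e). So $\hat F-\chi(p)F$ is a cusp form of weight $6$ and level~$1$, and is therefore zero.
By (a), $r_F=-\chi(p)\Psi$.

Finally, apply the residue theorem on the $x$-line to $(r\cdot p^2VF-r_FE_6)\,dq/q$.
The residue at the cusp is $\frac12\chi(p)v(0)\cL_p(D)$. The local computation behind \eqref{R0}
applies to each piece of $F$ in place of~$b^*$. So the other residues add up to
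$\chi(p)|d|D^{-3/2}\Tr_{d,D}(\varepsilon)$, and the lemma follows.
\end{proof}

\section{Proofs of the theorems}
\label{s5}

\begin{proof}[Proof of Theorem~{\rm\ref{t1}}]
Case V follows from Theorem~\ref{t3}, proved below, so we consider cases I--IV.
By \eqref{Om} and~\eqref{cas}, the pair $(\Omega_N,\Omega_N^*)$ is obtained from $(b,b^*)$ by a
rational matrix of determinant $-N^5H_N\ne0$. Since $\beta=Vb$ and $\beta^*=p^2Vb^*$,
$$
(p^5V\Omega_N,\ p^2V\Omega_N^*)=(\beta,\beta^*)\mathbf K,\qquad\det\mathbf K=-(pN)^5H_N.
$$
Put $(\hat\Omega,\hat\Omega^*)=(\hat b,\hat b^*)\mathbf K$ and $(\mathsf r,\mathsf r^*)=(r,r^*)\mathbf K$. Then
$$
\theta^5Vg_N=\hat\Omega+\theta^5\mathsf r,\qquad p^2V\Omega_N^*=\hat\Omega^*+\theta^5\mathsf r^*.
$$
By Lemma~\ref{l3}, $\hat\Omega$ and $\hat\Omega^*$ are combinations of $Wx^{pN}$ and $Wx^{pN+1}$,
hence of $\Omega_{pN}$ and $\Omega_{pN}^*$. For every $n$ we have $\res\Omega_n=0$ and
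$\res\Omega_n^*=\frac12e^3\kappa$. As $\varphi\kappa=p^2\kappa$, Lemma~\ref{l3} gives
$\res\hat\Omega=0$ and $\res\hat\Omega^*=\frac12e^3\kappa$. Therefore
$$
\hat\Omega=a\Omega_{pN},\qquad\hat\Omega^*=\Omega_{pN}^*+a'\Omega_{pN}
$$
for some constants $a,a'$. By (a) we get $Vg_N=ag_{pN}+\mathsf r$, and the constant terms show that $a=1$.

Now \eqref{VV} and \eqref{skew} yield
$$
p^2\Fr\langle g_N,\Omega_N^*\rangle
=\langle g_{pN},\Omega_{pN}^*\rangle
+\Bigl(\langle\mathsf r,\hat\Omega^*\rangle-\langle\mathsf r^*,\hat\Omega\rangle
+\langle\mathsf r,\theta^5\mathsf r^*\rangle\Bigr).
$$
The expression in parentheses is an alternating bilinear function of the columns of~$\mathbf K$.
So it equals $\det\mathbf K$ times $\langle r,\beta^*\rangle-\langle r^*,\hat b\rangle$.
Using Lemma~\ref{l1} and $\Fr C=\chi(p)C$, we arrive at
\begin{equation}
S(pN)-\chi(p)p^2S(N)=\frac{(pN)^5H_N}C\Res_{t=0}(\Theta+w^*\Theta).
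\label{key}
\end{equation}
The residue lies in~$\WW$, $H_N$ is $p$-integral and $C$ is a unit. This proves the congruence.

For $p=5$ in case~I, the five terms of $S(5)$ are congruent to $5$, $2170$, $2700$, $1500$ and~$0$ modulo~$5^5$.
Their sum is congruent to~$125$.
\end{proof}

In both remaining proofs we use the inclusion
\begin{equation}
R_{pN}/R_N\in1+pN\mathbb Z_p\langle N\rangle.
\label{RR}
\end{equation}
Indeed, if $R_n=\binom{(a+a')n}{an}\varrho^n$ with $\varrho\in\mathbb Z_p^\times$, the ratio equals
$$
\varrho^{(p-1)N}\frac{\Gamma_p((a+a')pN)}{\Gamma_p(apN)\Gamma_p(a'pN)},
$$
and Morita's gamma function satisfies $\Gamma_p(pN)\in1+pN\mathbb Z_p\langle N\rangle$ for $p\ge5$.

\begin{proof}[Proof of Theorem~{\rm\ref{t2}}]
Apply Lemma~\ref{l4} to $\Theta+w^*\Theta$ at the points of~$\Sigma$, and average the local primitives over~$G$.
Divide them by $u^{pN}$, and let $f$ be the sum of their principal parts on the $t$-line. The differential
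$u^{-pN}\bigl(\Theta+w^*\Theta-d(u^{pN}f)\bigr)$ extends to the whole line, with at most simple poles at
$0$, $\Delta$ and~$\infty$. Hence, for all $N\ge0$,
\begin{equation}
\Theta+w^*\Theta=d(u^{pN}f)+u^{pN}\Bigl(c_0\frac{dt}t+c_1\frac{dt}{t-\Delta}\Bigr),
\qquad c_0,c_1\in\WW\{N\}.
\label{red}
\end{equation}
For $n\ge1$, \eqref{me} gives
$$
\Res_{t=0}\frac{u^n\,dt}t=\frac{e'R_n}{M+1},\qquad\Res_{t=0}\frac{u^n\,dt}{t-\Delta}=-\frac{eR_n}{M+1}.
$$
So \eqref{key} becomes
$$
S(pN)-\chi(p)p^2S(N)=(pN)^5T(N)\cdot\frac{R_{pN}}{R_N}\cdot\frac{e'c_0-ec_1}{(M+1)C}.
$$
By \eqref{RR}, the product of the last two factors lies in $\WW\{N\}$. It is rational at all $N\ge1$,
so it lies in $\mathbb Z_p\{N\}$. It remains to find its constant term.

By \eqref{red}, $c_0(0)$ and $c_1(0)$ are the residues of $\Theta+w^*\Theta$ for $N=0$.
By \eqref{R0} and~\eqref{cm}, this $\Theta$ has residue $\frac12e^3\varepsilon_W(P)$ at a pole $P$ of~$y$,
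and residue zero in all other non-cuspidal discs. Let $\varepsilon_0$ and $\varepsilon_1$ be the values of
$\varepsilon_W$ at the poles of $y$ over $t=0$ and $t=\Delta$.
Over $t=0$, and over $t=\Delta$ in cases II and~IV, just one of $x,y$ is infinite and the cover is unramified.
Over $t=\Delta$ in cases I and~III, both are infinite and the ramification index is $2e/e'$.
In every case, therefore, $c_0(0)=\frac12e^3\varepsilon_0$ and $c_1(0)=\frac12e^2e'\varepsilon_1$.
The constant term we want is
\begin{equation}
\frac{e^3e'}{2(M+1)C}(\varepsilon_0-\varepsilon_1).
\label{const}
\end{equation}

The points involved are the neighbours of $\tau_0$ under isogenies of degree~$M$, with $M\tau_0$
lying over $t=0$. Label them by quadratic forms. Then \eqref{e2} and Lemma~\ref{l5} give the following values
of $\varepsilon_0-\varepsilon_1$:
\begin{align*}
&\text{I:}&&\varepsilon[1,1,7]-\varepsilon[1,1,1]
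=(\Tr_{-27,1}-4\Tr_{-3,1})(\varepsilon)=\tfrac{5824}{27}\cL_p(1),\\
&\text{II:}&&\varepsilon[1,1,19]-\varepsilon[3,3,7]=\Tr_{-15,5}(\varepsilon)=672\sqrt5\,\cL_p(5),\\
&\text{III:}&&\tfrac19\bigl(\varepsilon[1,0,25]+\varepsilon[2,2,13]-2\varepsilon[1,0,1]\bigr)
=\tfrac19(\Tr_{-100,1}-5\Tr_{-4,1})(\varepsilon)=\tfrac{5208}{25}\cL_p(1),\\
&\text{IV:}&&\tfrac19\bigl(\varepsilon[1,0,49]+\varepsilon[2,2,25]-\varepsilon[5,2,10]-\varepsilon[5,-2,10]\bigr)\\
&&&\qquad=\tfrac19\Tr_{-7,28}(\varepsilon)=256\sqrt7\,\cL_p(28).
\end{align*}
Substituting them in \eqref{const} we obtain $\lambda\cL_p(D)$ in each case.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{t3}}]
By \eqref{OmV}, $\Omega_N=\alpha b$ and $\Omega_N^*=\alpha^*b^*$ with rational $\alpha,\alpha^*$, and
$\alpha\alpha^*=-\frac29N^4H_N$. By Lemma~\ref{l3}, $\hat b$ and $\hat b^*$ are multiples of
$\Omega_{pN}$ and $\Omega_{pN}^*$. So (a) gives constants $\mu,\mu^*$ with
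$$
Vg_N=\mu g_{pN}+p^3\alpha r,\qquad p^{-1}Vg_N^*=\mu^*g_{pN}^*+p\alpha^*r^*.
$$
The constant terms show that $\mu=1$.

To find $\mu^*$, work at a pole $P$ of~$x$ and put $\phi=\vec g_N^{\,*}-\alpha^*\xi^*$.
Then $\nabla\phi=\alpha^*\psi^*$, so that $\varphi_V\phi=\varphi_\sigma\phi+\alpha^*I^*$ by~(d).
As $i^*=2$, formula \eqref{loc} gives
$$
\mu^*\vec g_{pN}^{\,*}=p^{-1}\varphi_\sigma\phi-p\alpha^*\rho^*.
$$
Both $\xi^*$ and $\rho^*$ vanish at~$P$, because $m^*=-N<0$. Evaluating at $P$ with the help of
\eqref{cm} and~(e), we get $\mu^*=\bigl(\frac{-1}p\bigr)\bigl(\frac{-3}p\bigr)=\chi(p)$.

Now \eqref{VV} and integration by parts give
\begin{equation}
p^2\langle g_N,\Omega_N^*\rangle=\chi(p)\langle g_{pN},\Omega_{pN}^*\rangle
-\tfrac29(pN)^4H_N\Res_{t=0}\Theta.
\label{keyV}
\end{equation}
One more factor $pN$ has to come from the residue.

The differential $\Theta$ transforms under $G$ like~$\sqrt y$. So it is an odd differential on the line with
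coordinate $v=\sqrt{1+t}$. As in the previous proof, Lemma~\ref{l4} provides an odd function $f$ on this line,
regular at the cusps, such that
$$
\omega=u^{-pN}\bigl(\Theta-d(u^{pN}f)\bigr)
$$
has at most simple poles, situated at $v=0$, $v=\pm1$ and the cusps $t=\frac13$, $t=\infty$.
There is no pole at $t=\frac13$, since there $u$ is a unit and $u^{-pN}\Theta=O(\sqrt y)\,dq/q$.
An odd differential has no simple pole at $v=0$ or $v=\infty$. Thus $\omega=c_0\,dt/(tv)$.

Consider a point over $t=0$; it is a pole of $x$ but not of~$y$. There $x^{-pm}\hat b$ is regular,
so $x^{-pm}\nabla\rho$ has at most a simple pole by~\eqref{loc}. Comparing leading terms, we see that
$x^{-pm}\rho$ is regular. By \eqref{Th}, the differential $u^{pN}\omega$ therefore lies in
$u^{pN}\cO\{N\}\,ds+d(u^{pN}\cO\{N\})$. A pole of $\omega$ can only come from $pN\,du/u$, and hence
$c_0\in pN\,\WW\{N\}$.

Finally, $\Res_{t=0}u^n\,dt/(tv)=16^{-n}\binom{3n-1/2}{6n}=R_n$ at $v=1$, so that
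$\Res_{t=0}\Theta=c_0R_{pN}$. By \eqref{keyV}, \eqref{RR} and Lemma~\ref{l2}, the quotient of
$S(pN)-\chi(p)p^2S(N)$ by $(pN)^5T(N)$ lies in $\WW\{N\}$. Being rational, it lies in $\mathbb Z_p\{N\}$.
\end{proof}

\section{Open cases and conclusion}
\label{s6}

For these five series and $p>p_0$, two parts of \eqref{G} are left unproved.
The first is the value of the constant in case~V. We expect
$$
A_p\overset?=589824\,\cL_p(12),
$$
but here the constant arises from a derivative with respect to~$N$, and Lemma~\ref{l5} does not evaluate it.
The second is the single prime $11$ in case~II, where a pole of $x$ meets a pole of $y$ in the special fibre.
For this prime we only have Theorem~\ref{t1}.

The sums of the infinite series were not used anywhere. The factor $\chi(p)p^2$ agrees with the Tate summand
observed experimentally in~\cite{DP} in the corresponding hypergeometric motives; in our proofs it comes from a
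modular correspondence of degree $2$, $3$, $5$ or~$7$. It would be interesting to find such a correspondence for
the series with irrational argument in~\cite{AG}, whose supercongruences are conjectured in~\cite{Z2}.

\end{document}
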